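\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=4cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{problem*}{Problem}

\begin{document}

\title[$C(6)$-groups are acylindrically hyperbolic]{Non-elementary $C(6)$-groups are acylindrically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group with a classical $C(6)$-presentation, finite or infinite, is cyclic, infinite dihedral, or acylindrically hyperbolic. We also prove acylindrical hyperbolicity for all finitely generated groups given by infinite graphical $Gr(6)$-presentations with finite components. For finite graphical presentations there are exceptions: a $Gr(6)$-labelled graph on $21$ vertices defines a group that is neither virtually cyclic nor SQ-universal.
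\end{abstract}

\maketitle

\section{Introduction}

Among the small cancellation conditions $C(p)$ of \cite[Chapter V]{LS}, the condition $C(6)$ is the borderline case. Finite $C(7)$-presentations define hyperbolic groups, whereas the condition $C(5)$ places no restriction on the group. A $C(6)$-group may contain $\Z^2$, although it cannot contain $F_2\times F_2$ \cite{BW}. It is natural to ask how much negative curvature survives at the borderline.

Gruber proved that finitely generated groups with infinite classical $C(6)$-presentations are SQ-universal \cite{Gru2}. His proof also covers sufficiently large finite presentations. For the remaining finite presentations he refers to claims in the 1977 thesis of Al-Janabi and in an unpublished manuscript of Al-Janabi, Collins, Edjvet and Spanu. Gruber and Sisto obtained the stronger conclusion of acylindrical hyperbolicity under the stronger hypothesis $C(7)$, and more generally for graphical $Gr(7)$-presentations with finite components, unless the group is virtually cyclic \cite{GS}. They use the hyperbolicity of a coned-off Cayley graph, which is not available under $C(6)$. The same borderline remains an obstacle in recent work on torsion subgroups of graphical small cancellation groups \cite{DG}.

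The main result of this paper is that every classical $C(6)$-group, apart from the cyclic groups and the infinite dihedral group, is acylindrically hyperbolic. There is no assumption on the number of generators or relators. This strengthens both the conclusion and the range of the main theorem of \cite{Gru2}, and it replaces $7$ by the optimal constant $6$ in the classical case of \cite{GS}. In particular, it gives a proof of Al-Janabi's claim.

In the first part of the paper, we prove a criterion for acylindrical hyperbolicity and apply it to classical presentations. We work in the coned-off Cayley graph of \cite{GS}. Instead of asking this graph to be hyperbolic, we find one strongly contracting axis in it and use a theorem of Bestvina, Bromberg and Fujiwara \cite{BBF}. The axis is assembled from paths between vertices at piece distance at least $3$. The idea of joining such paths at vertices with disjoint supports is due to Gruber \cite{Gru1,Gru2}, and it is also used in \cite{GS}. A counting argument lets us build the axis from at most two relators.

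In the second part, we treat infinite graphical $Gr(6)$-presentations. Here SQ-universality was obtained in \cite{Gru2} under the more restrictive free product condition $Gr_*(6)$. For a general $Gr(6)$-labelled graph, we cannot rely on finding vertices with disjoint supports. We connect the parts of the axis by long words instead, which we extract from the subshift of words occurring infinitely often on the graph.

In the third part, we show that the obvious common generalization of these two results is false. The theorem of Gruber and Sisto on graphs with finite components does not extend from $Gr(7)$ to $Gr(6)$, even if one asks only for SQ-universality. We do not classify the finite graphs for which it fails, and we do not consider presentations over free products.

\subsection{Statement of results}
A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic space \cite{Osi}. It is \emph{SQ-universal} if each countable group is a subgroup of one of its quotients.

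\begin{thm}[cf. Theorem~\ref{thm:classical}]\label{intro:classical}
Let $G$ have a classical $C(6)$-presentation. If $G$ is neither cyclic nor infinite dihedral, then $G$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.
\end{thm}

A graph $\Gamma$ labelled by a set $S$ defines the group $G(\Gamma)$ with generators $S$ and with the labels of all closed paths as relators. The $Gr(6)$-condition is recalled in Section~\ref{section:conditions}. Classical $C(6)$-presentations are the case in which all components of $\Gamma$ are cycles.

\begin{thm}[cf. Theorem~\ref{thm:graphical}]\label{intro:graphical}
Let $\Gamma$ be a $Gr(6)$-labelled graph with finite components and a finite set of labels. Suppose that infinitely many pairwise non-isomorphic components contain a cycle. Then $G(\Gamma)$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.
\end{thm}

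By \cite[Theorem 1.2]{Osi} and \cite[Section 8]{DGO}, we obtain:

\begin{cor}
Let $G$ be a group as in Theorem~\ref{intro:graphical}, or a classical $C(6)$-group that is neither cyclic nor infinite dihedral. Then $G$ is SQ-universal. If $G$ is countable, then its reduced $C^*$-algebra is simple and has a unique trace.
\end{cor}

Theorem~\ref{intro:graphical} fails if we allow finitely many components, and also if we allow infinitely many labels (Remark~\ref{remark:labels}).

\begin{thm}[cf. Theorem~\ref{thm:example}]
There is a connected $Gr(6)$-labelled graph $\Gamma$ with $21$ vertices and two labels such that $G(\Gamma)$ is virtually a cocompact lattice in $\mathrm{PGL}_3(\mathbb F_2((T)))$. This group is not virtually cyclic, not SQ-universal, and not acylindrically hyperbolic.
\end{thm}

\section{A criterion for acylindrical hyperbolicity}\label{section:criterion}

In this section, we give a combinatorial condition on a $Gr(6)$-labelled graph which makes the group acylindrically hyperbolic (Theorem~\ref{thm:criterion}). We use the following combination of \cite[Theorem H]{BBF} and \cite[Theorem 1.2]{Osi}.

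\begin{thm}[\cite{BBF,Osi}]\label{thm:bbf}
Let $G$ be a group that is not virtually cyclic and acts by isometries on a geodesic metric space $(Y,d)$. Suppose that $g\in G$ and $o\in Y$ satisfy:
\begin{itemize}
\item[i)] The map $\Z\to Y$, $n\mapsto g^no$, is a quasi-isometric embedding.
\item[ii)] The nearest point projections to $\langle g\rangle o$ of the balls disjoint from $\langle g\rangle o$ have uniformly bounded diameter.
\item[iii)] For every $C$ there is $N>0$ such that only finitely many $h\in G$ satisfy both $d(o,ho)\leqslant C$ and $d(g^No,hg^No)\leqslant C$.
\end{itemize}
Then $G$ is acylindrically hyperbolic.
\end{thm}

\subsection{Graphical small cancellation theory}\label{section:conditions}
We follow \cite{Gru1}. Let $\Gamma$ be a graph whose edges are oriented and labelled by elements of $S$. The elements of $S\sqcup S^{-1}$ are \emph{letters}. The \emph{support} $\supp(v)$ of a vertex $v$ is the set of labels of the paths of length $1$ starting at $v$. The labelling is \emph{reduced} if, for every $v$, these paths have distinct labels. Isomorphisms of labelled graphs preserve labels and orientations. Two vertices are \emph{equivalent} if an automorphism of $\Gamma$ takes one to the other.

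\begin{defi}[Piece]
A \emph{piece} is a nonempty reduced word that can be read on $\Gamma$ from two inequivalent vertices. A path in any labelled graph is called a piece if its label is one. The graph $\Gamma$ is \emph{$Gr(6)$-labelled} if its labelling is reduced and every closed path that is a concatenation of at most $5$ pieces is null-homotopic in $\Gamma$.
\end{defi}

These are the \emph{essential} pieces of \cite{Gru1,Gru2}. Let $\Gamma$ be $Gr(6)$-labelled. Inverses and nonempty subwords of pieces are pieces. Hence a piece in $\Gamma$ never visits a vertex twice.

The \emph{piece distance} $d_p(x,y)$ of two vertices is the least number of pieces in a path from $x$ to $y$ that is a concatenation of pieces, or $\infty$ if there is no such path. We say that $y$ is \emph{far} from $x$ if $3\leqslant d_p(x,y)<\infty$. Part a) of the next lemma is \cite[Lemma 3.6]{Gru1}.

\begin{lem}\label{lem:far}
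Let $\Lambda$ be a component of $\Gamma$ that contains a cycle and all of whose edges are pieces. Let $x$ be a vertex of $\Lambda$.
\begin{itemize}
\item[a)] Some vertex of $\Lambda$ is far from $x$.
\item[b)] If a piece in $\Lambda$ contains a vertex far from $x$, then one of its endpoints is far from $x$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that both endpoints of a piece $q$ are joined to $x$ by paths made of at most two pieces. Together with $q$, these paths form a closed path of at most $5$ pieces, which is null-homotopic. As $q$ is reduced, it is contained in the union of the two paths. This proves b). If no vertex were far from $x$, we could fix such a path for every vertex and let $q$ range over all edges. The resulting null-homotopic closed paths would generate $\pi_1(\Lambda,x)$, a contradiction.
\end{proof}

\begin{defi}[Bridge, circuit]\label{defi:circuit}
Let $y$ and $x$ be vertices of $\Gamma$. A reduced word $\beta$ is a \emph{bridge} from $y$ to $x$ if:
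\begin{itemize}
\item[(B1)] If $\beta$ is empty, then $\supp(y)\cap\supp(x)=\emptyset$. Otherwise, the first letter of $\beta$ is not in $\supp(y)$, and the inverse of its last letter is not in $\supp(x)$.
\item[(B2)] Let $\lambda$ label a path ending at $y$, let $\rho$ label a path starting at $x$, and assume that each is a piece or empty. Then every subword of $\lambda\beta\rho$ that can be read on $\Gamma$ is a product of at most two pieces.
\end{itemize}
A \emph{circuit} consists of vertices $x_i,y_i$ and words $\beta_i$, indexed by $i\in\Z/k\Z$ for some $k\geqslant1$, such that $y_i$ is far from $x_i$ and $\beta_i$ is a bridge from $y_i$ to $x_{i+1}$.
\end{defi}

For the empty word, (B2) always holds.

\begin{thm}\label{thm:criterion}
Let $\Gamma$ be a $Gr(6)$-labelled graph on which every element of $S$ occurs as a label. If $\Gamma$ has a circuit, then $G(\Gamma)$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.
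\end{thm}

For the rest of this section we fix such a graph and a circuit, and we write $G:=G(\Gamma)$ and $X:=\Cay(G,S)$.

\subsection{Polygons and their diagrams}
Every label-preserving map from a component of $\Gamma$ to $X$ is injective \cite[Lemma 4.1]{Gru1}. (As in \cite{GS}, we use this for arbitrary $S$. Finiteness of $S$ plays no role in its proof.) We call the images of these maps \emph{cells}. A reduced path of positive length that lies in two distinct cells is a piece: its two preimages in $\Gamma$ start at inequivalent vertices, since otherwise the cells would coincide.

Let $Y$ be the graph with vertex set $G$ in which two distinct vertices are adjacent if some cell contains both. It is connected, and $G$ acts on it by isometries. We denote its metric by $d$. A \emph{geodesic path} from $u$ to $v$ is a path $\sigma_1\cdots\sigma_n$ in $X$ from $u$ to $v$, where $n=d(u,v)$ and each $\sigma_l$ is a reduced path in a specified cell. The $\sigma_l$ are its \emph{segments}. Their endpoints, the \emph{joints}, form a geodesic in $Y$.

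We unroll the circuit in $X$. Choose a path in $\Gamma$ from $x_i$ to $y_i$ for each $i$, and read the labels of these paths and the bridges alternately and periodically in $X$. Keeping the same symbols, we obtain for each $i\in\Z$ a cell $L_i$, vertices $x_i,y_i\in L_i$, and a path $\beta_i$ from $y_i$ to $x_{i+1}$. We normalize so that $x_0=1$. The element $g:=x_k$ increases all indices by $k$.

An \emph{axial path} is a $G$-translate of a path
$$\alpha_i\beta_i\alpha_{i+1}\cdots\beta_{j-1}\alpha_j\qquad(i<j),$$
where each $\alpha_l$ is a reduced path in $L_l$, or the inverse of such a translate. Its \emph{segments} are the $\alpha_l$, and the \emph{cell} of $\alpha_l$ is $L_l$. The two outer segments may have length $0$. A segment is \emph{full} if it runs from $x_l$ to $y_l$, as all inner segments do. A full segment is not a concatenation of at most two pieces. For $i<j$, an axial path from $g^i$ to $g^j$ will always mean one with $(j-i)k$ full segments $\alpha_{ik},\dots,\alpha_{jk-1}$ and with $\alpha_{jk}$ of length $0$. Two subpaths of a path \emph{overlap} if they share an edge of that path.

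\begin{lem}\label{lem:axial}
An axial path $p$ is reduced, and each segment of positive length is a maximal subpath of $p$ contained in the cell of that segment. Let $q$ be a subpath of $p$ contained in a cell $K$. If $q$ overlaps no segment whose cell is $K$, then $q$ is a concatenation of at most two pieces.
\end{lem}

\begin{proof}
The first sentence follows from (B1). Every overlap of $q$ with a segment lies in two distinct cells and so is a piece. Thus $q$ contains no full segment. Hence $q$ lies in one segment or in some $\alpha_l\beta_l\alpha_{l+1}$, and in the latter case (B2) applies.
\end{proof}

A \emph{polygon} is a closed path in $X$ divided by $c\leqslant4$ \emph{corners} into $c$ \emph{sides}, each an axial path or a geodesic path, with at least one axial side. Its \emph{area} is the least number of conjugates of labels of closed paths in $\Gamma$ whose product is freely equal to its label. We allow two modifications of a polygon:
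\begin{itemize}
\item replacing a geodesic side by any geodesic path with the same endpoints;
\item replacing a segment of an axial side by any reduced path in its cell with the same endpoints.
\end{itemize}
A polygon is \emph{minimal} if it has least area, and subject to this least length, among the polygons obtained from it in this way. Every polygon can be modified to a minimal one.

Fix a minimal polygon of positive length. By van Kampen's Lemma \cite[Section V.1]{LS}, it is the boundary path of a singular disk diagram $D$ whose number of faces equals the area, and whose faces are labelled by cyclically reduced closed paths of $\Gamma$ of positive length. No diagram for the same word with faces labelled by closed paths of $\Gamma$ has fewer faces. The $1$-skeleton of $D$ maps to $X$. For each face $\Pi$ we choose a cell $K(\Pi)$ containing the image of $\partial\Pi$.

\begin{lem}\label{lem:reduced}
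The following hold:
\begin{itemize}
\item[a)] Every side is a reduced path.
\item[b)] If $\Pi$ contains an edge of a segment, then $K(\Pi)$ is not the cell of that segment.
\item[c)] If an edge has the faces $\Pi$ and $\Pi'$ on its two sides, then $K(\Pi)\neq K(\Pi')$.
\end{itemize}
\end{lem}

\begin{proof}
a) For axial sides, this is Lemma~\ref{lem:axial}. If a geodesic side backtracked at a joint, we could delete the two edges involved and obtain a shorter polygon of the same area.

b) Otherwise, replace this edge of the segment by the rest of $\partial\Pi$, and reduce the new segment. This modification lowers the area.

c) Suppose that $K(\Pi)=K(\Pi')$, and call the edge $e$. If $\Pi\neq\Pi'$, then erasing $e$ merges two faces into one whose boundary is a closed path in $K(\Pi)$. If $\Pi=\Pi'$, then $\partial\Pi=eqe^{-1}q'$ with closed paths $q$ and $q'$, one of which, say $q$, bounds a subdiagram enclosed by $\Pi$. As $\partial\Pi$ is cyclically reduced, this subdiagram has a face. Erasing it and $e$ leaves a face bounded by the closed path $q'$ in $K(\Pi)$. In both cases the number of faces drops, a contradiction.
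\end{proof}

A vertex of $D$ is a \emph{node} if it is a corner or its degree is not $2$. The nodes cut the $1$-skeleton of $D$ into \emph{arcs}. By Lemma~\ref{lem:reduced}~c), an arc with faces on both sides is a piece. The nodes also cut the boundary path into subpaths, which we call \emph{runs}. Each run traverses one arc and belongs to one side.

A run is \emph{bare} if its arc lies in no face. In that case exactly one other run traverses the same arc, backwards, and we say that the two runs are \emph{glued}. A full segment is \emph{covered} if some bare run contains it together with the edge before it and the edge after it.

If a run $r$ is not bare, let $|r|_p$ be the least number of pieces whose concatenation is $r$. By Lemma~\ref{lem:reduced}~b), this is finite on geodesic sides, and by Lemma~\ref{lem:axial} it is at most $2$ on axial sides. We define the \emph{weight} of a run by
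$$\omega(r):=\begin{cases}-1&\text{if $r$ is bare,}\\ |r|_p-2&\text{otherwise.}\end{cases}$$
Thus runs on axial sides have nonpositive weight. The following is a form of the usual curvature formula \cite[Section V.3]{LS}.

\begin{lem}[Curvature formula]\label{lem:curvature}
We have $6\leqslant 4c+\sum_r\omega(r)$, where $r$ ranges over all runs. The runs of any one geodesic side have total weight at most $1$.
\end{lem}

\begin{proof}
Regard the nodes and arcs as the vertices and edges of a tessellation of the sphere. The face outside $D$ has degree $m$, the number of runs. Euler's formula gives
$$\sum_v(6-2\deg v)+\sum_{\Pi\subset D}(6-\deg\Pi)+(6-m)=12.$$
Since the sides and the boundaries of faces are reduced, a node that is not a corner has degree at least $3$. So the first sum is at most $4c$. The $Gr(6)$-condition, applied to $\partial\Pi$, gives $6-\deg\Pi\leqslant\sum_{r\subset\partial\Pi}(|r|_p-1)$. Substituting yields the inequality.

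Now consider $s$ consecutive runs on a geodesic side, none of them bare, and let $b$ be the number of joints in their interiors. The joints cut these runs into $s+b$ subpaths, which are pieces by Lemma~\ref{lem:reduced}~b). Each run lies in a cell, so any two of the $b$ joints are at distance at most $s$ in $Y$. As the joints lie on a geodesic, $b\leqslant s+1$. Hence the $s$ runs have total weight at most $(s+b)-2s\leqslant1$. Maximal sequences of this kind are separated by bare runs, which have weight $-1$. The second claim follows.
\end{proof}

\begin{prop}\label{prop:polygon}
A minimal polygon of positive length has at least two sides, and its diagram has the following properties:
\begin{itemize}
\item[a)] The axial sides contain, in total, at most $13$ bare runs and at most $52$ full segments that are not covered.
\item[b)] A bare run on an axial side is glued to a run on a different side.
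\item[c)] A covered segment glued to a geodesic side contains a joint of that side. Hence at most $2(n+1)$ covered segments are glued to a geodesic side with $n$ segments.
\item[d)] A covered segment glued to an axial side is, up to orientation, a segment of that side.
\end{itemize}
\end{prop}

\begin{proof}
If there were only one side, it would be axial, and Lemma~\ref{lem:curvature} would give $6\leqslant4$.

a) By Lemma~\ref{lem:curvature}, the axial sides carry at most $4\cdot4+3-6=13$ runs of negative weight. Let $\alpha$ be a full segment that is not covered. If $\alpha$ overlaps a bare run, then it contains an endpoint of that run. Otherwise the nodes cut $\alpha$ into pieces, by Lemma~\ref{lem:reduced}~b). There are at least three of these, and the second is an entire run of weight $-1$. So each run of negative weight accounts for at most $4$ such segments.

b) Suppose that two runs of the same axial side are glued. The part of the side between them is closed, and it has positive length because the side is reduced. It bounds a subdiagram of $D$. The proof of Lemma~\ref{lem:curvature} applies to this subdiagram with its base vertex as the only corner. All its runs have nonpositive weight, so again $6\leqslant4$.

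c) If the covered segment $\alpha$ contained no joint, then $\alpha$ and its two neighbouring edges would lie in a single segment of the geodesic side. By Lemma~\ref{lem:axial}, the cell of that segment differs from the cell of $\alpha$. So $\alpha$ would be a piece, a contradiction. Each of the $n+1$ joints lies in at most two covered segments glued to the side.

d) Let $L$ be the cell of the covered segment $\alpha$, and view $\alpha$ as a subpath of the other side. It is not a concatenation of at most two pieces. By Lemma~\ref{lem:axial}, it overlaps a segment $\alpha'$ of that side with cell $L$. Since $\alpha$ is covered, both $\alpha$ and $\alpha'$ are maximal subpaths of that side contained in $L$. Hence they coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
We verify the hypotheses of Theorem~\ref{thm:bbf} for $g$ and $o=1$. All polygons below are made minimal before we apply Proposition~\ref{prop:polygon}. Put $A:=\langle g\rangle$ and $E:=\{x_i,y_i\mid i\in\Z\}$.

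\medskip
\noindent{\bf Claim 1.} The vertices $x_i$ are pairwise distinct, and $E\neq G$.

Let $i<j$ and $z\in L_i\cap L_j$. There is an axial path $\alpha_i\beta_i\cdots\alpha_j$ from $z$ to $z$. The corresponding minimal polygon has one side, so it has length $0$. Therefore $z=y_i=x_j$. Since $x_i\neq y_i$, it follows that $x_i\neq x_j$. As $3\leqslant d_p(x_0,y_0)<\infty$, the cell $L_0$ has a vertex other than $x_0$ and $y_0$. This vertex lies in no other $L_j$, so it is not in $E$.

\medskip
\noindent{\bf Claim 2.} For all $N\geqslant1$ we have $d(1,g^N)\geqslant N/2$.

Consider a polygon with one axial and one geodesic side, both from $1$ to $g^N$. Proposition~\ref{prop:polygon} gives $Nk\leqslant52+2(d(1,g^N)+1)$. Apply this to $NM$ in place of $N$, use $d(1,g^{NM})\leqslant M\,d(1,g^N)$, and let $M\to\infty$. This proves the claim, and with it i).

\medskip
\noindent{\bf Claim 3.} Let $z,z'\in G$ satisfy $d(z,z')\leqslant d(z,A)+3$. If $g^i$ and $g^j$ are points of $A$ nearest to $z$ and $z'$ respectively, then $|i-j|\leqslant80$.

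Assume $i\neq j$. Form a polygon from an axial side between $g^i$ and $g^j$ and geodesic sides joining $g^j$ to $z'$, $z'$ to $z$, and $z$ to $g^i$. For all but at most $52$ integers $t$ with $\min(i,j)\leqslant t<\max(i,j)$, the segment $\alpha_{tk}$ contains a joint $w$ of a geodesic side. Since $\alpha_{tk}$ starts at $g^t$, we have $d(g^t,w)\leqslant1$.

If $w$ lies on the side from $z$ to $g^i$, then $g^i$ is a point of $A$ nearest to $w$, so $d(g^t,g^i)\leqslant2$. Likewise, $d(g^t,g^j)\leqslant2$ if $w$ lies on the side from $g^j$ to $z'$. If $w$ lies on the third geodesic side, then
$$d(z,w)\geqslant d(z,A)-1\geqslant d(z,z')-4.$$
Hence $d(z',g^t)\leqslant5$, and so $d(g^t,g^j)\leqslant10$. By Claim 2, in all cases $|t-i|\leqslant4$ or $|t-j|\leqslant20$. The claim follows.

This implies ii). Indeed, take the centre of a ball disjoint from $A$ and any point of the ball. Move each along a geodesic towards a chosen nearest point of $A$ until it reaches a vertex. The resulting vertices satisfy the hypothesis of Claim~3.

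\medskip
\noindent{\bf Claim 4.} Let $C,n\geqslant0$ be integers, let $N>52+4(C+1)+13n$, and let $\epsilon=\pm1$. Suppose that $h\in G$ satisfies $d(1,h)\leqslant C$ and $d(g^N,hg^{\epsilon N})\leqslant C$. Then there are integers $l,m$ with $|l|,|m|\leqslant Nk$ such that
\begin{equation}\label{eq:match}
hx_{l+j}=x_{m+j}\ \ (0\leqslant j\leqslant n)\qquad\text{or}\qquad hx_{l+j}=y_{m-j}\ \ (0\leqslant j\leqslant n).
\end{equation}

Let $p$ be an axial path from $1$ to $g^N$, and let $p'$ be the $h$-translate of an axial path between $1$ and $g^{\epsilon N}$. Complete them to a polygon by two geodesic sides. By Proposition~\ref{prop:polygon}~a)--c), more than $13n$ covered segments of $p'$ are glued to $p$. So a single bare run of $p'$ that is glued to $p$ covers $n+1$ consecutive segments. By part d), applied to both axial sides, the segments of $p'$ and of $p$ covered by this arc are the same up to orientation. This gives \eqref{eq:match}.

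Taking $n=0$ and $\epsilon=1$, we see that $h$ is one of the finitely many elements $x_mx_l^{-1}$ and $y_mx_l^{-1}$ with $|l|,|m|\leqslant Nk$. Hence iii) holds.

\medskip
\noindent{\bf Claim 5.} The group $G$ is not virtually cyclic and has no nontrivial finite normal subgroup.

Suppose that $hg^rh^{-1}=g^{\epsilon r}$ for some $r\geqslant1$ and $\epsilon=\pm1$. If $r$ divides $N$, then $d(g^N,hg^{\epsilon N})=d(1,h)$. So Claim~4 applies with $n=rk$. Comparing $j=0$ with $j=rk$ shows that the first alternative in \eqref{eq:match} holds if $\epsilon=1$, and the second if $\epsilon=-1$. Since $g^r$ increases indices by $rk$, the identity in question then holds for all $j\in\Z$. In particular, $h=hx_0\in E$.

If $G$ were virtually cyclic, some $\langle g^r\rangle$ with $r\geqslant1$ would be normal. Then $E=G$, contradicting Claim~1. If $h$ belongs to a finite normal subgroup, then $h$ commutes with some $g^r$, so $hx_j=x_{j+m-l}$ for all $j$. As $h$ has finite order and the $x_j$ are distinct, $m=l$, and hence $h=1$.

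\medskip
Theorem~\ref{thm:criterion} now follows from Theorem~\ref{thm:bbf}.\hfill$\square$

\section{Acylindrical hyperbolicity of classical $C(6)$-groups}

In this section, we find circuits for classical presentations.

\begin{thm}\label{thm:classical}
Let $G=\langle S\mid R\rangle$ be a $C(6)$-presentation, where $S$ and $R$ have arbitrary cardinalities. Then $G$ is cyclic, or infinite dihedral, or acylindrically hyperbolic without nontrivial finite normal subgroups.
\end{thm}

\subsection{Relators as cycle graphs}
Here $R$ is a set of nonempty cyclically reduced words, closed under cyclic permutation and inversion. A \emph{classical piece} is a common prefix of two distinct elements of $R$, and the $C(6)$-condition says that no element of $R$ is a product of fewer than $6$ classical pieces. Each class $[r]$ of relators under cyclic permutation and inversion gives a labelled cycle graph $\gamma_r$. The disjoint union $\Gamma_R$ of these cycles is $Gr(6)$-labelled, and its pieces are the nonempty classical pieces \cite[Section 1.1]{Gru1}.

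The support of a vertex of $\gamma_r$ has two elements. We call the vertex \emph{straight} if its support has the form $\{s,s^{-1}\}$. Two vertices are \emph{partners} if their supports are disjoint.

\begin{lem}\label{lem:partner}
Every vertex of $\gamma_r$ that is not straight has a partner in $\gamma_r$.
\end{lem}

\begin{proof}
Let its support be $\{s,t\}$, where $t\neq s^{\pm1}$. The number of vertices with $s$ in their support is the number of letters $s^{\pm1}$ in $r$, and likewise for $t$. Hence
$$\sum_{v\in\gamma_r}|\supp(v)\cap\{s,t\}|\leqslant|r|.$$
The sum has $|r|$ terms, and one of them is $2$. So another is $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}
A free product of two nontrivial groups has no nontrivial finite normal subgroup. Unless it is infinite dihedral, its action on the Bass--Serre tree shows that it is acylindrically hyperbolic. So the conclusion holds for such free products, and for all free products of cyclic groups.

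We first remove some relators, as in the Tietze reduction of \cite[Section 2]{Gru2}. Let $R_0$ be the set of relators all of whose letters are classical pieces. In each class not contained in $R_0$, choose a relator $r$ whose first letter $s_r$ is not a classical piece. Then $r$ is the only element of $R$ that starts with $s_r$. Hence $s_r^{\pm1}$ occurs in no other class, and $r=(s_ru_r)^{n_r}$, where $u_r$ involves none of the chosen letters or their inverses. Replacing each $s_r$ by the new generator $s_ru_r$ gives
$$G\cong G_0*H,\qquad G_0:=\langle S_0\mid R_0\rangle,$$
where $S_0\subseteq S$ consists of the remaining generators and $H$ is a free product of cyclic groups.

If every element of $R_0$ is a power of a letter, then $G$ is a free product of cyclic groups, and we are done. So let $r\in R_0$ involve at least two generators. It suffices to show that $G_0$ is acylindrically hyperbolic without nontrivial finite normal subgroups.

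Let $\Gamma$ be the disjoint union of the cycles given by $R_0$ and of one isolated edge labelled $s$ for each $s\in S_0$. Then $G(\Gamma)=G_0$, and every edge on a cycle of $\Gamma$ is a piece of $\Gamma$. By the choice of $R_0$, every piece of $\Gamma$ that lies on a cycle is a piece of $\Gamma_R$. Thus $\Gamma$ is $Gr(6)$-labelled. By Theorem~\ref{thm:criterion}, it remains to find a circuit.

\medskip
\noindent{\bf Case 1.} There is a nonempty finite union $V$ of cycles of $\Gamma$ such that every vertex of $V$ has a partner in $V$.

For each vertex $x$ of $V$, choose a vertex $y(x)$ far from $x$ by Lemma~\ref{lem:far}, and a partner $f(x)\in V$ of $y(x)$. The map $f$ has a periodic orbit $x_0,\dots,x_{k-1}$. With $y_i:=y(x_i)$ and empty bridges, this is a circuit.

\medskip
\noindent{\bf Case 2.} There is no such union.

By Lemma~\ref{lem:partner}, $\gamma_r$ has a straight vertex $y$, say with support $\{a,a^{-1}\}$. Suppose that $y$ had a partner $y'$ on a cycle $\gamma'$ of $\Gamma$. Then every straight vertex of $\gamma_r\cup\gamma'$ would have $y$ or $y'$ as a partner, and by Lemma~\ref{lem:partner} we would be in Case~1. Therefore every vertex on a cycle of $\Gamma$ has $a$ or $a^{-1}$ in its support.

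Choose $x$ far from $y$, and a letter $b\neq a^{\pm1}$ of $r$. The support of $x$ contains at most one of $b$ and $b^{-1}$. After inverting $b$ if necessary, $b^{-1}\notin\supp(x)$. So the word $b^2$ satisfies (B1) for $y$ and $x$. It cannot be read on $\Gamma$, because the middle vertex would lie on a cycle and have support $\{b,b^{-1}\}$. Thus a subword of $\lambda b^2\rho$ that can be read on $\Gamma$ is a subword of $\lambda b$ or of $b\rho$. Since $b$ is a piece, (B2) holds. Hence $x$, $y$ and $b^2$ form a circuit with $k=1$.\hfill$\square$

\section{Acylindrical hyperbolicity of infinitely presented $Gr(6)$-groups}

In this section, we find circuits for infinite graphical presentations.

\begin{thm}\label{thm:graphical}
Let $S$ be finite, and let $\Gamma$ be a $Gr(6)$-labelled graph over $S$ whose components are finite. Suppose that infinitely many pairwise non-isomorphic components contain a cycle. Then $G(\Gamma)$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.
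\end{thm}

\subsection{Words that occur infinitely often}
Delete all components that are trees, and repeatedly delete vertices of degree $1$, with their edges, from the others. This does not change the group and creates no new pieces. Non-isomorphic components remain non-isomorphic, since otherwise a cycle in one of them would have been a piece. Then add an isolated edge for each element of $S$ that no longer occurs. The new graph, which we still call $\Gamma$, satisfies the hypotheses of the theorem. All but finitely many of its vertices have degree at least $2$.

Let $\LL$ be the set of nonempty reduced words that can be read on $\Gamma$ from infinitely many pairwise inequivalent vertices. Elements of $\LL$ are pieces, and $\LL$ is closed under inversion and under taking nonempty subwords. Since $S$ is finite, the pigeonhole principle shows that $\LL$ is nonempty and that each of its elements can be extended, on either side, to a longer element of $\LL$.

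We call an infinite word \emph{admissible} if all its finite nonempty subwords lie in $\LL$. The admissible bi-infinite words form a subshift, that is, a nonempty closed shift-invariant subset of $(S\sqcup S^{-1})^\Z$. Recall that every subshift contains a minimal one, and that a letter occurring in a minimal subshift occurs with bounded gaps in each of its elements. Let $T$ be the set of letters that occur in some minimal subshift of admissible words. Then $T=T^{-1}$, and:
\begin{itemize}
\item[(T1)] Each $t\in T$ occurs infinitely often in some admissible left-infinite word.
\item[(T2)] Each admissible right-infinite word contains some letter of $T$ infinitely often.
\item[(T3)] Some admissible bi-infinite word has all its letters in $T$.
\end{itemize}
For (T2), choose a minimal subshift among the limit points of the shifts of the given word.

A letter outside $\LL$ occurs on only finitely many components up to isomorphism. Moreover, for each letter $s$, there is at most one component up to isomorphism with a closed path labelled by a positive power of $s$. Indeed, if $s^m$ and $s^n$ labelled closed paths in non-isomorphic components, then $s^{mn}$ would be a piece labelling a closed path. We can therefore fix a component $\Lambda$ such that:
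\begin{itemize}
\item $\Lambda$ contains a cycle, and all its labels lie in $\LL$;
\item no closed path in $\Lambda$ is labelled by a positive power of a letter.
\end{itemize}

\begin{lem}\label{lem:ports}
For every letter $t$ there are vertices $x,y\in\Lambda$ and a letter $t'\in T$ such that $y$ is far from $x$, $t^{-1}\notin\supp(x)$, and $t'\notin\supp(y)$.
\end{lem}

\begin{proof}
Start at any vertex of $\Lambda$ and read $t^{-1}$ as often as possible. The path cannot close up, so it stops at a vertex $x$ with $t^{-1}\notin\supp(x)$. Let $z$ be far from $x$. Take a word as in (T3), place its origin at $z$, and read it on $\Lambda$ in both directions as far as possible. Since pieces do not revisit vertices, we obtain a finite path through $z$, which is a piece or has length $0$. As $T=T^{-1}$, the support of each of its endpoints omits a letter of $T$. By Lemma~\ref{lem:far}~b), one of these endpoints is far from $x$.
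\end{proof}

\begin{lem}\label{lem:bridge}
For every $t\in T$ there is a reduced word $\beta$ that starts with $t$, ends with a letter of $T$, and satisfies \emph{(B2)} for all vertices $y$ and $x$.
\end{lem}

\begin{proof}
Let $\xi$ be an admissible left-infinite word in which $t$ occurs infinitely often. Let $c$ be the label of a simple closed path in $\Lambda$, oriented so that $\xi c$ is reduced. As $c$ is not a piece, $\xi c$ is not admissible. Let $c_0s$ be the shortest prefix of $c$ such that $\xi c_0s$ is not admissible, where $s$ is a letter. Let $w$ be the shortest nonempty suffix of $\xi c_0s$ outside $\LL$. Since $s\in\LL$, we have
$$w=s'vs,$$
where $s'$ is a letter, $v$ may be empty, and $vs\in\LL$. Extend $vs$ to an admissible right-infinite word $vs\eta$.

Since $w\notin\LL$, it can be read on only finitely many components up to isomorphism. Let $M\geqslant1$ bound their numbers of vertices. These components contain no piece of length $M$ or more.

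Choose a suffix $\beta_-$ of $\xi c_0$ that starts with $t$ and has length at least $M+|w|$. By (T2), choose a prefix $\eta_0$ of $\eta$ that ends with a letter of $T$ and has length at least $M$. Put
$$\beta:=\beta_-s\eta_0,\qquad\beta_+:=vs\eta_0.$$
Then $\beta$ is reduced. Its prefix $\beta_-$ and its suffix $\beta_+$ lie in $\LL$, so they are pieces. They overlap in the subword $v$ of a distinguished occurrence of $w$ in $\beta$.

Let $\lambda$ and $\rho$ be pieces or empty, and let $u$ be a subword of $\lambda\beta\rho$ that can be read on $\Gamma$. If $u$ does not contain the distinguished occurrence of $w$, then it is a subword of $\lambda\beta_-$ or of $\beta_+\rho$. If it does, then it is read on a component with at most $M$ vertices, so it contains neither $\beta_-$ nor $\beta_+$. In that case $u$ is a subword of $\beta=\beta_-\cdot s\eta_0$. In all cases, $u$ is a product of at most two pieces.
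\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphical}}
For $t\in T$, let $\beta(t)$ be given by Lemma~\ref{lem:bridge}. Apply Lemma~\ref{lem:ports} to the last letter of $\beta(t)$. This gives vertices $x(t)$ and $y(t)$, far from each other, and a letter $f(t)\in T$ with $f(t)\notin\supp(y(t))$. Then $\beta(f(t))$ is a bridge from $y(t)$ to $x(f(t))$. Since $T$ is finite and nonempty, $f$ has a periodic orbit $t_0,\dots,t_{k-1}$. The data
$$x_i:=x(t_i),\qquad y_i:=y(t_i),\qquad\beta_i:=\beta(t_{i+1})$$
form a circuit, and Theorem~\ref{thm:criterion} applies.\hfill$\square$

\section{A finitely presented $Gr(6)$-group that is not SQ-universal}

In this section, we show that Theorem~\ref{thm:classical} does not extend to all finite graphs. Consider
$$H:=\langle x_0,\dots,x_6\mid x_ix_{i+1}x_{i+3},\ i\in\Z/7\Z\rangle.$$
This is the group A.1 of Cartwright, Mantero, Steger and Zappa \cite{CMSZ}, a cocompact lattice in $\mathrm{PGL}_3(\mathbb F_2((T)))$. It contains non-abelian free subgroups, and each of its nontrivial normal subgroups has finite index; see \cite[Theorem 2]{EV} and \cite[Example 3.8]{MW}. Edjvet and Vdovina \cite{EV} used such groups to answer a question of Howie on the SQ-universality of $C(3)$-$T(6)$-groups. We give a graphical $Gr(6)$-presentation of the extension of $H$ by the shift of the indices.

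Let $\Gamma$ have the vertices $u_i,v_i,w_i$ for $i\in\Z/7\Z$, and let it be the union of the $14$ edge-disjoint paths
$$P_i:\ u_i\xrightarrow{\ a\ }v_i\xrightarrow{\ b\ }w_i,\qquad\qquad Q_i:\ v_i\xrightarrow{\ a\ }w_{i+1}\xrightarrow{\ b\ }u_{i+5}.$$

\begin{thm}\label{thm:example}
The graph $\Gamma$ is $Gr(6)$-labelled, and $G(\Gamma)\cong H\rtimes\Z/7\Z$. The group $G(\Gamma)$ is not virtually cyclic, not SQ-universal, and not acylindrically hyperbolic.
\end{thm}

\begin{proof}
The labelling is reduced, and
$$\supp(u_i)=\{a,b^{-1}\},\quad\supp(v_i)=\{a,a^{-1},b\},\quad\supp(w_i)=\{a^{-1},b,b^{-1}\}.$$
The shift $i\mapsto i+1$ is an automorphism, so there are exactly three classes of vertices, which we denote by $u,v,w$. Reading a letter simultaneously from two different classes allows only the moves
$$\{u,v\}\xrightarrow{\ a\ }\{v,w\}\xrightarrow{\ b\ }\{w,u\}$$
and their inverses. Hence the pieces are $a$, $b$, $ab$ and their inverses. In particular, every piece in $\Gamma$ lies in one of the paths $P_i$ or $Q_i$.

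Each vertex of $\Gamma$ lies on exactly one $P_i$ and exactly one $Q_j$. The path $Q_i$ meets $P_i$, $P_{i+1}$ and $P_{i+5}$, in one vertex each. So $\Gamma$ is homotopy equivalent to the bipartite intersection graph $\Delta$ of these paths, and a closed path made of $m$ pieces corresponds to a closed path of length at most $m$ in $\Delta$. The six differences of distinct elements of $\{0,1,5\}$ are distinct modulo $7$. Thus $\Delta$ has no cycle of length less than $6$; it is the incidence graph of the Fano plane. This proves the $Gr(6)$-condition.

The graph $\Gamma$ is a connected regular $7$-fold cover of its quotient by the shift. The fundamental group of the quotient, based at $v$, is freely generated by the loops labelled $t:=ab^{-1}$ and $aba$. Their lifts starting at $v_0$ end at $v_1$ and $v_5$ respectively. So $\pi_1(\Gamma,v_0)$ is the normal closure of $t^7$ and $aba\,t^{-5}$ in this free group, and
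$$G(\Gamma)=\langle a,b\mid t^7,\ aba\,t^{-5}\rangle.$$
Put $x:=at^{-2}$, so that $a=xt^2$ and $b=t^{-1}xt^2$. Then
$$G(\Gamma)=\langle x,t\mid t^7,\ xtxt^2xt^{-3}\rangle.$$
With $x_i:=t^ixt^{-i}$, the second relator is $x_0x_1x_3$. Hence $G(\Gamma)\cong H\rtimes\Z/7\Z$, and this group is not virtually cyclic.

A normal subgroup of $G(\Gamma)$ meets $H$ trivially or in a subgroup of finite index. So it is finite or has finite index, and in either case it is finitely generated. Thus $G(\Gamma)$ has only countably many quotients, and these contain only countably many finitely generated subgroups. There are uncountably many finitely generated groups, so $G(\Gamma)$ is not SQ-universal. By \cite{DGO,Osi}, it is not acylindrically hyperbolic.
\end{proof}

\begin{remark}\label{remark:labels}
For each $n\geqslant1$, add to $\Gamma$ a cycle labelled $s_na$, where $s_n$ is a new label. This changes neither the group nor the set of pieces, and the $Gr(6)$-condition still holds. So the assumption that $S$ is finite cannot be removed from Theorem~\ref{thm:graphical}.
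\end{remark}

Theorem~\ref{thm:criterion} applies to any finite graph with a circuit, but we have not determined which finite graphs have one. The graph above has nontrivial automorphisms, and we do not know an example without them.

\begin{problem*}
Let $\Gamma$ be a finite $Gr(6)$-labelled graph such that $G(\Gamma)$ is neither virtually cyclic nor acylindrically hyperbolic. Must $G(\Gamma)$ act properly and cocompactly on a $2$-dimensional Euclidean building? Must $\Gamma$ have a nontrivial automorphism?
\end{problem*}

\begin{thebibliography}{CMSZ}

\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015), 1--64.

\bibitem[BW]{BW} H. Bigdely, D. T. Wise, \emph{$C(6)$ groups do not contain $F_2\times F_2$}, J. Pure Appl. Algebra 217 (2013), 22--30.

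\bibitem[CMSZ]{CMSZ} D. I. Cartwright, A. M. Mantero, T. Steger, A. Zappa, \emph{Groups acting simply transitively on the vertices of a building of type $\tilde A_2$, I and II}, Geom. Dedicata 47 (1993), 143--166 and 167--223.

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem[DG]{DG} K. Duda, H. Gui, \emph{Local-to-global fixed point properties for graphical $C(4)$-$T(4)$ and $C(6)$ small cancellation complexes}, arXiv:2607.11360.

\bibitem[EV]{EV} M. Edjvet, A. Vdovina, \emph{On the SQ-universality of groups with special presentations}, J. Group Theory 13 (2010), 923--931.

\bibitem[Gru1]{Gru1} D. Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. 367 (2015), 2051--2078.

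\bibitem[Gru2]{Gru2} D. Gruber, \emph{Infinitely presented $C(6)$-groups are SQ-universal}, arXiv:1411.7367.

\bibitem[GS]{GS} D. Gruber, A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018), 2501--2552.

\bibitem[LS]{LS} R. C. Lyndon, P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MW]{MW} E. Mohamed, G. Williams, \emph{An investigation into the cyclically presented groups with length three positive relators}, arXiv:1806.06821.

\bibitem[Osi]{Osi} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\end{thebibliography}

\end{document}
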